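\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Minimal realizations on the tridisk]{The minimal realization problem for rational inner functions on the tridisk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In one or two variables, the smallest unitary realization of a
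rational inner function can be read off from its degree.  We show that
in three variables the problem is as hard as solving arbitrary real
polynomial equations.  To each real positive semi-definite matrix
$\Sigma$ we attach an explicit rational inner function on the tridisk,
and we determine all of its Agler decompositions.  They correspond to
the real diagonal matrices $c$ with $c^2\leq\Sigma$, and their sizes
are governed by the rank of $\Sigma-c^2$.  It follows that the minimal
decompositions can form a finite union of copies of any compact real
algebraic set.  Determining the minimal size is complete for the
existential theory of the reals, and approximating it within some fixed
ratio is NP-hard.  The size needed per copy to realize many copies of a
function is not computable.
\end{abstract}

\maketitle

\section{Prologue}

A Blaschke product of degree $d$ can be written as
\[
A+zB(I-zD)^{-1}C
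\]
where $A,B,C,D$ are the blocks of a unitary matrix and $D$ is
$d\times d$.  The order of $D$ is called the size of this realization,
and no smaller size is possible.  A rational inner function of degree
$(d_1,d_2)$ on the bidisk has a similar realization, with $z$ replaced
by a diagonal matrix of variables, and the smallest size is $d_1+d_2$.

This pattern stops at three variables.  \cite{gK11} found that
\[
g(z)=\frac{3z_1z_2z_3-z_1z_2-z_1z_3-z_2z_3}{3-z_1-z_2-z_3},
\]
which has degree $(1,1,1)$, needs size at least $6$.  One might hope
that the degree merely has to be replaced by a finer invariant.  The
following example suggests what really happens.

Put
\[
\ell=x_1+x_2+x_3,\quad
q_1=\ell^2-\Big(\frac{x_1+x_2}{4}\Big)^2,\quad
q_2=\ell^2-\Big(\frac{4x_1+x_2}{8}\Big)^2
\]
and
\[
h=-\ell\,\frac{q_1+q_2-2}{(q_1-2)(q_2-2)-1}.
\]
Cayley transforms turn $h$ into a rational inner function of degree
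$(4,4,4)$ on the tridisk.  Its realizations come from sums of squares
decompositions, and we shall see that there is exactly one
decomposition for each $(c_1,c_2)\in\R^2$ with
\[
\begin{bmatrix}2-c_1^2&1\\1&2-c_2^2\end{bmatrix}\geq0.
\]
The decomposition has size $18$ when this matrix has rank two, and size
$15$ when it has rank one.  So the smallest size is $15$, and it is
attained along a closed curve.

The matrix $\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$
can be replaced with any real positive semi-definite matrix, at the
cost of a higher degree but with no more variables.  Finding a smallest
realization then means lowering the diagonal of that matrix so as to
make the rank as small as possible while keeping it positive
semi-definite.  This is an old problem in factor analysis, associated
with \cite{rF34}, and it is able to encode any system of polynomial
equations.

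\section{Introduction}

Let $\D$ be the unit disk and let $f:\D^n\to\D$ be a rational inner
function.  It will be useful to realize $M$ copies of $f$ at once, that
is, to realize the matrix function $fI_M$.

\begin{definition}
A \emph{unitary realization} of $fI_M$ consists of a finite dimensional
Hilbert space $\mcH=\mcH_1\oplus\dots\oplus\mcH_n$ and a unitary
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on
$\C^M\oplus\mcH$ such that
\[
f(z)I_M=A+BE(z)(I-DE(z))^{-1}C,\qquad E(z)=\bigoplus_j z_jI_{\mcH_j}.
\]
Its \emph{size} is $\dim\mcH$.
\end{definition}

\begin{definition}
An \emph{Agler decomposition} of $fI_M$ is an $n$-tuple of
$M\times M$ matrix valued positive semi-definite kernels with
\[
(1-f(z)\overline{f(\zeta)})I_M=\sum_{j=1}^n(1-z_j\bar\zeta_j)K_j(z,\zeta).
\]
The \emph{rank} of $K_j$ is the least dimension of a Hilbert space
through which it factors as $F_j(\zeta)^*F_j(z)$.  The \emph{size} of
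the decomposition is the sum of the ranks.
\end{definition}

By \cite{jA90}, $f$ has an Agler decomposition exactly when it obeys
von Neumann's inequality for commuting strict contractions.  Such an
$f$ is said to be in the \emph{Agler class}.

A realization gives a decomposition of no greater size, with $F_j$ the
$\mcH_j$ component of $(I-DE(z))^{-1}C$.  Conversely, the lurking
isometry argument turns a decomposition of finite size into a
realization of the same size; see \cite{gK11}, Section 3.  So the two
notions of size have the same minimum, which we call $s_M(f)$.  Direct
sums show that $s_M$ is subadditive in $M$.  We write
\[
s(f)=s_1(f),\qquad
s_\infty(f)=\lim_{M\to\infty}\frac{s_M(f)}{M}=\inf_M\frac{s_M(f)}{M}.
\]

In two variables these numbers are completely understood.

\begin{theorem}[\cite{aK89}]\label{kummert}
A rational inner function on $\D^2$ of degree $(d_1,d_2)$ in lowest
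terms has $s(f)=s_\infty(f)=d_1+d_2$.
\end{theorem}

Kummert's theorem is the upper bound, and the lower bound comes from
one variable slices.  In more variables we have the following, which is
contained in Theorems 2.9 and 2.10 of \cite{gK11} and their proofs.

\begin{theorem}[\cite{gK11}]\label{knese}
Let $f=q/p$ be an Agler class rational inner function, where $p$ has no
zeros in $\D^n$ and $p,q$ have degree at most $d_j$ in $z_j$.  In every
Agler decomposition of $f$ we can write
$K_j(z,\zeta)=F_j(\zeta)^*F_j(z)$, where $pF_j$ is a vector polynomial
of degree at most $d_j-1$ in $z_j$ and at most $d_k$ in $z_k$ for
$k\neq j$.  In particular,
\[
s(f)\leq\sum_j d_j\prod_{k\neq j}(d_k+1).
\]
\end{theorem}

Later work has located $s(f)$ in special cases.  \cite{BK13} gave
decompositions with $2d$, $2$ and $2$ squares in degree $(d,1,1)$, and
showed that $s(g)=6$ for the function in the prologue.  \cite{GKW13}
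related realizations to determinantal representations of the
denominator.  Recently \cite{KS26} constructed small realizations of
the analogues of $g$ in four and five variables.  The general question
has remained:
\begin{quote}
What determines the smallest realizations of an Agler class rational
inner function, and can they be found?
\end{quote}

Our answer rests on a family of functions for which everything can be
computed.  Let $m\geq2$ and let $\Sigma$ be a real positive
semi-definite $m\times m$ matrix.  For $x\in\C^3$ put
\[
\ell(x)=x_1+x_2+x_3,\qquad
\delta_a(x)=\frac{ax_1+a^{-1}x_2}{2m}\quad(a=1,\dots,m),
\]
and let $\delta=\diag(\delta_1,\dots,\delta_m)$.  Writing $\one$ for
the column of $m$ ones, define
\begin{equation}\label{defh}
Q=\ell^2I-\delta^2-\Sigma,\qquad h=-\ell\,\one^TQ^{-1}\one,
\end{equation}
and
\begin{equation}\label{deff}
f_\Sigma(z)=\frac{h(x)-i}{h(x)+i},\qquad x_j=i\,\frac{1+z_j}{1-z_j}.
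\end{equation}

\begin{theorem}\label{main}
The function $f_\Sigma$ is an Agler class rational inner function on
$\D^3$, of degree $2m$ in each variable.  For every $M$ there is an
affine bijection between the Agler decompositions of $f_\Sigma I_M$ and
the block diagonal matrices $c=c_1\oplus\dots\oplus c_m$, with each
$c_a$ Hermitian and $M\times M$, that satisfy
\[
c^2\leq\Sigma\otimes I_M.
\]
The decomposition corresponding to $c$ has
\[
\rank K_j=2mM+\rank(\Sigma\otimes I_M-c^2),\qquad j=1,2,3.
\]
\end{theorem}

Thus $s(f_\Sigma)$ exceeds the value $6m$ predicted by Theorem
\ref{kummert} by exactly three times the minimal rank in Frisch's
problem.  We draw three conclusions.  The first is a universality
theorem in the spirit of \cite{nM88}.

\begin{theorem}\label{universal}
Let $V$ be a nonempty compact real algebraic set.  There is an Agler
class rational inner function $f$ on $\D^3$ whose Agler decompositions
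of size $s(f)$ form a space homeomorphic to a disjoint union of
finitely many copies of $V$.
\end{theorem}

In the next two theorems, the input is an Agler class rational inner
function $q/p$ on $\D^3$, given by the full lists of coefficients of
$p$ and $q$, which lie in $\Q(i)$.  The class $\exists\R$ consists of
the problems that reduce in polynomial time to deciding whether a
system of integer polynomial equations has a real solution.  It
contains NP.

\begin{theorem}\label{hard}
\leavevmode
\begin{enumerate}
\item Deciding whether $s(f)\leq N$, given $f$ and $N$, is
  $\exists\R$-complete.
\item There is an $\epsilon>0$ such that approximating $s(f)$ within a
  factor of $1+\epsilon$ is NP-hard.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{uncomp}
No algorithm computes $s_\infty(f)$ with an error of at most $1$.  Nor
does any algorithm decide, given $f$ and $N$, whether $s_M(f)\leq NM$
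for some $M$.
\end{theorem}

These statements hold on $\D^n$ for every $n\geq3$, since by Theorem
\ref{knese} an unused variable has a zero kernel.  In Theorems
\ref{hard} and \ref{uncomp} the number three cannot be lowered, by
Theorem \ref{kummert}.  Our examples all have singularities on the
torus, and the proofs depend on this.  We do not know what happens for
functions that are holomorphic on the closed tridisk.

Several ideas are borrowed.  Half-plane versions of Agler
decompositions are developed in \cite{BK14}.  Using real zeros to
restrict a sum of squares goes back to Hilbert.  It was applied to
uniqueness of decompositions on the bidisk in \cite{gK10}, and to
hyperbolic polynomials in \cite{KPV15}.  The appearance of matrix
unknowns when $M>1$ parallels the treatment of powers of hyperbolic
polynomials in \cite{NT14}.

The hardness of Frisch's problem is also not new.  \cite{TVX22} proved
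that it is NP-hard and that a close variant is $\exists\R$-complete.
Section \ref{encode} adapts their use of Schur complements so as to
allow matrix unknowns, keep track of the solution set, and tolerate
errors of small rank.  Theorem \ref{uncomp} uses the theorem
$\mathrm{MIP}^*=\mathrm{RE}$ of \cite{JNVWY20}.  For the complexity of
a different realization problem, in one variable and with nonnegative
matrices, see \cite{zL26}.

\section{Proof of Theorem \ref{main}}

The plan is to show that real zeros force every decomposition of $h$ to
come from a decomposition of the matrix function $Q/\ell$, and then to
list the latter by linear algebra.  We take $M=1$ until the end of the
section.

Let $\HH$ be the upper half-plane, and put
\[
P=\det Q,\qquad v=\adj(Q)\one,\qquad q_a=\ell^2-\delta_a^2,\qquad
\hat q_a=\prod_{b\neq a}q_b.
\]
Then $Qv=P\one$ and $h=-\ell\,\one^Tv/P$.  The top degree parts of $P$
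and $v_a$ are $\prod_aq_a$ and $\hat q_a$.

The coefficient vectors of the $2m$ linear forms $\ell\pm\delta_a$ are
distinct points of the smooth conic
\[
(\xi_1-\xi_3)(\xi_2-\xi_3)=\xi_3^2/(4m^2)
\]
in the projective plane.  Therefore
\begin{equation}\label{genpos}
\text{any three of the forms $\ell\pm\delta_a$ are linearly independent.}
\end{equation}

We first write down the decompositions.  Let
$\gamma_j=\partial\delta/\partial x_j$, a constant diagonal matrix of
norm at most $1/2$, and let $\theta_j=\delta-\gamma_j\ell$.  The
diagonal entries of $\theta_j$ are linear forms $\theta_{j,a}$, none of
them a multiple of $\ell$.  For a real diagonal matrix $c$ define
\begin{equation}\label{Gc}
G_j^c(x,y)=(I-\gamma_j^2)\ell(x)\ell(y)
+(\theta_j(y)-ic)(\theta_j(x)+ic)+\Sigma-c^2.
\end{equation}
Expanding gives
\begin{align*}
G_j^c(x,y)&=G_j^0(x,y)+ic\,\theta_j(y-x),\\
G_j^0(x,y)&=\ell(x)\ell(y)I+\delta(x)\delta(y)+\Sigma
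-\gamma_j\big(\ell(y)\delta(x)+\ell(x)\delta(y)\big).
\end{align*}
For $u=x-y$ we have $\sum u_j=\ell(u)$, $\sum u_j\gamma_j=\delta(u)$
and $\sum u_j\theta_j(u)=0$.  Hence
\begin{equation}\label{Qdec}
\sum_{j=1}^3(x_j-y_j)G_j^c(x,y)=\ell(y)Q(x)-\ell(x)Q(y).
\end{equation}
Multiplying by $v^T/P$ at $y$ on the left and by $v/P$ at $x$ on the
right, we get
\begin{equation}\label{hdec}
h(x)-h(y)=\sum_{j=1}^3(x_j-y_j)\Gamma_j(x,y)
\end{equation}
with $\Gamma_j$ equal to
\[
\Gamma_j^c(x,y)=\frac{v(y)^TG_j^c(x,y)v(x)}{P(x)P(y)}.
\]

For $x\in\HH^3$ the matrices $G_j^0(x,\bar x)$ are positive definite.
So \eqref{Qdec} shows that $Q/\ell$ has positive definite imaginary
part on $\HH^3$.  Thus $P\neq0$ and $\im h>0$ there.  Since $h$ has
real coefficients, $f=f_\Sigma$ is a rational inner function.

By \eqref{genpos} the top degree parts of $\ell\,\one^Tv$ and $P$ are
coprime, and each $x_j^{2m}$ occurs in $P$.  So $h$ and $f$ have degree
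$2m$ in each variable.  As a denominator for $f$ we may take
\[
p(z)=(h(x)+i)P(x)\prod_k(1-z_k)^{2m}.
\]

Call $\Gamma(x,y)$ \emph{positive} if $\Gamma(x,\bar y)$ is a positive
semi-definite kernel on $\HH^3$.

\begin{claim}\label{cayley}
There is an affine, rank preserving bijection between Agler
decompositions of $f$ and positive solutions of \eqref{hdec}.  Every
positive solution has the form
\[
\Gamma_j(x,y)=\frac{R_j(\bar y)^*R_j(x)}{P(x)P(y)}
\]
for vector polynomials $R_j$.
\end{claim}

\begin{proof}
Let $x$ and $\bar y$ correspond to $z$ and $\zeta$ under \eqref{deff}.
Then
\[
1-f(z)\overline{f(\zeta)}=\frac{-2i(h(x)-h(y))}{(h(x)+i)(h(y)-i)},\qquad
x_j-y_j=\frac{2i(1-z_j\bar\zeta_j)}{(1-z_j)(1-\bar\zeta_j)}.
\]
The bijection is therefore
$\Gamma_j=\kappa_j(z)\overline{\kappa_j(\zeta)}K_j$, where
$\kappa_j=(1-z_j)(h+i)/2$.  With $F_j$ as in Theorem \ref{knese}, put
\[
R_j=P\kappa_jF_j=\frac{(1-z_j)\,pF_j}{2\prod_k(1-z_k)^{2m}}.
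\]
Both $1/(1-z_k)$ and $z_k/(1-z_k)$ are polynomials in $x_k$.  So the
degree bounds on $pF_j$ make $R_j$ a polynomial in $x$.
\end{proof}

The next two claims concern the ideal generated by the entries of $v$.
The first says that $v$ has enough real zeros to detect membership.

\begin{claim}\label{divide}
If a polynomial $R\in\C[x]$ of total degree at most $2m-1$ vanishes at
every zero of $v$ in $\R^3$, then $R=wv$ for a row $w$ of polynomials
of degree at most one.
\end{claim}

\begin{proof}
Homogenize with a variable $x_0$, so that
$Q=\diag(q_a)-x_0^2\Sigma$ and $v$ is a column of forms of degree
$2m-2$.  Call a point of the projective plane $x_0=0$ a
\emph{crossing} if two different $q_a$ vanish there.  By
\eqref{genpos} the crossings are real, exactly two of the $q_a$ vanish
at each, and these two meet transversally.

We first find a real arc of zeros of $v$ leaving each crossing.  Let
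$\xi\in\R^3$ represent a crossing of $q_a$ and $q_b$.  Consider the
$m+1$ real equations
\[
Q(s,x)u=0,\qquad\one^Tu=0.
\]
Here $s$ is a parameter, $x$ ranges over an affine plane that contains
$\xi$ but not $0$, and $u\in\R^m$ has $u_a=1$.  So there are $m+1$
unknowns.  When $s=0$ we have the solution $x=\xi$, $u=\be_a-\be_b$.
The linearized equations at this solution are
\[
q_k(\xi)\dot u_k=0\quad(k\neq a,b),\qquad
dq_a(\dot x)=dq_b(\dot x)=0,\qquad\one^T\dot u=0,
\]
and they force $\dot x=0$ and $\dot u=0$.  The implicit function
theorem gives real solutions $x(s),u(s)$ for small $s$.  Since
$Q(s,x(s))$ is symmetric and annihilates $u(s)$, its adjugate is a
multiple of $u(s)u(s)^T$.  Hence $v(s,x(s))=0$.

Next, a form in $x_1,x_2,x_3$ that vanishes at every crossing lies in
the ideal $(\hat q_1,\dots,\hat q_m)$.  This is trivial for one conic,
and we induct on the number of conics.  The curves $q_m=0$ and
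$\hat q_m=0$ meet transversally, and only at crossings.  By Max
Noether's $AF+BG$ theorem, the form equals $R_1\hat q_m+R_2q_m$.  The
form $R_2$ then vanishes at the crossings of $q_1,\dots,q_{m-1}$, and
the induction hypothesis applies to it.

Finally, we show by induction on degree that a form $R(x_0,x)$
vanishing on all the arcs is a combination of the $v_a$ with
homogeneous coefficients.  This is clear for constants.  In general,
$R(0,x)$ vanishes at the crossings, so it equals
$\sum w_a(x)\hat q_a(x)$.  Therefore $R-\sum w_av_a=x_0R'$.  The form
$R'$ has lower degree and vanishes on the arcs for $s\neq0$, hence also
for $s=0$.  This completes the induction.

Apply this to the homogenization of the given polynomial in degree
$2m-1$, and set $x_0=1$.
\end{proof}

Let $\Pi$ be a real $(m-1)\times m$ matrix whose kernel is spanned by
$\one$.  Note that $\Pi Qv=0$.

\begin{claim}\label{relations}
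Let $w$ be a row of polynomials with $wv=0$.  If $\deg w\leq1$ then
$w=0$.  If $\deg w\leq2$ then $w$ is a constant linear combination of
the rows of $\Pi Q$.
\end{claim}

\begin{proof}
Suppose $w\neq0$, and let $w^\circ$ be its homogeneous part of top
degree.  Then $\sum w_a^\circ\hat q_a=0$.  The $q_a$ are pairwise
coprime, so $q_a$ divides $w_a^\circ$.  Thus $\deg w\geq2$.

If $\deg w=2$, then $w_a^\circ=\mu_aq_a$ with $\sum\mu_a=0$.  The row
$w-\mu^TQ$ annihilates $v$ and has degree at most one, so it is zero.
\end{proof}

\begin{claim}\label{lift}
Every positive solution of \eqref{hdec} has the form
\[
\Gamma_j(x,y)=\frac{v(y)^TG_j(x,y)v(x)}{P(x)P(y)},\qquad
G_j(x,y)=W_j(\bar y)^*W_j(x),
\]
where $W_j$ is a matrix of polynomials of degree at most one and
\begin{equation}\label{same}
\sum_j(x_j-y_j)\big(G_j(x,y)-G_j^0(x,y)\big)=0.
\end{equation}
\end{claim}

\begin{proof}
Take $R_j$ from Claim \ref{cayley}.  Comparing with the solution
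$\Gamma_j^0$ gives the polynomial identity
\[
\sum_j(x_j-y_j)\big(R_j(\bar y)^*R_j(x)-v(y)^TG_j^0(x,y)v(x)\big)=0.
\]
Differentiate in $x_j$ and put $y=x\in\R^3$.  This yields
\[
|R_j(x)|^2=v(x)^TG_j^0(x,x)v(x).
\]
So the entries of $R_j$ vanish at the real zeros of $v$.  They are also
$O(|x|^{2m-1})$ on $\R^3$, so they have degree at most $2m-1$.  By
Claim \ref{divide}, $R_j=W_jv$.

Let $\Theta(x,y)$ be the left side of \eqref{same}.  It has degree at
most two in $x$ and at most two in $y$, and it satisfies
\[
\Theta(x,x)=0,\qquad v(y)^T\Theta(x,y)v(x)=0.
\]
The second equation says that $\Theta$ lies in the kernel of the tensor
square of the linear map $w\mapsto wv$ on rows of degree at most two.
By Claim \ref{relations},
\[
\Theta(x,y)=Y(y)^T\Pi Q(x)+Q(y)\Pi^TY'(x)
\]
for some $(m-1)\times m$ matrices $Y,Y'$ of degree at most two.

Put $y=x$ and multiply on the right by $v$.  We get $Q\Pi^TY'v=0$, and
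hence $Y'v=0$.  Multiplying on the left by $v^T$ gives $Yv=0$ in the
same way.  By Claim \ref{relations} again, $Y$ and $Y'$ are constant
matrices times $\Pi Q$.  Thus $\Theta(x,y)=Q(y)\Lambda Q(x)$ with
$\Lambda$ constant.  Since $\Theta(x,x)=0$ and $P\not\equiv0$, we have
$\Lambda=0$.
\end{proof}

\begin{claim}\label{solve}
In Claim \ref{lift} there is a real diagonal matrix $c$ such that
$G_j=G_j^c$ for $j=1,2,3$.
\end{claim}

\begin{proof}
Fix indices $a,b$, and let $\vec D_{ba}(x,y)\in\C^3$ list the $(b,a)$
entries of $G_j-G_j^0$ for $j=1,2,3$.  This vector is affine in $x$,
and \eqref{same} says that $(x-y)\cdot\vec D_{ba}=0$.  Hence
\[
\vec D_{ba}(x,y)=\beta_{ba}(y)\times(x-y)
\]
for a vector polynomial $\beta_{ba}$.  In particular,
$G_j(x,x)=G_j^0(x,x)$.

Let $\omega_a=\nabla\ell\times\nabla\delta_a\in\R^3$.  No two of these
vectors are parallel, because $\ell,\delta_a,\delta_b$ are linearly
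independent when $a\neq b$.  The forms $\ell$ and $\theta_{j,a}$ vanish
at $\omega_a$.  So for real $s$,
\[
|W_j(s\omega_a)\be_a|^2=\be_a^TG_j^0(s\omega_a,s\omega_a)\be_a=\Sigma_{aa}.
\]
A bounded affine function is constant.  Therefore column $a$ of
$G_j(x,y)$ has zero derivative in $x$ in the direction $\omega_a$.  By
\eqref{Gc} the same is true of $G_j^0$.

It follows that $\beta_{ba}(y)\times\omega_a=0$, and so
\[
\vec D_{ba}(x,y)=\lambda_{ba}(y)\,\omega_a\times(x-y)
\]
for a scalar polynomial $\lambda_{ba}$.  This polynomial is constant,
since $\vec D_{ba}$ is affine in $y$.

The symmetry $G_j(x,y)=G_j(\bar y,\bar x)^*$ now reads
$\lambda_{ba}\omega_a=-\overline{\lambda_{ab}}\,\omega_b$.  Hence
$\lambda_{ba}=0$ for $b\neq a$, and $\lambda_{aa}=ic_a$ with $c_a$
real.  The $j$-th entry of $\omega_a\times u$ is $-\theta_{j,a}(u)$, so
$G_j-G_j^0=ic\,\theta_j(y-x)$.
\end{proof}

We now finish the proof for all $M$.  For
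$c=c_1\oplus\dots\oplus c_m$ with Hermitian blocks, put
\begin{equation}\label{GammaM}
\Gamma_j^c=\Gamma_j^0I_M+\sum_{a=1}^m
\frac{i\,v_a(y)\theta_{j,a}(y-x)v_a(x)}{P(x)P(y)}\,c_a.
\end{equation}
This agrees with the earlier definition when $M=1$, and it solves
\eqref{hdec} with $hI_M$ in place of $h$.  For each $j$, Claim
\ref{relations} shows that the $3m$ polynomials
\begin{equation}\label{indep}
\ell v_a,\qquad\theta_{j,a}v_a,\qquad v_a\qquad(a=1,\dots,m)
\end{equation}
are linearly independent.  In particular, so are the $m$ scalar
functions multiplying the $c_a$ in \eqref{GammaM}.

The bijection in Claim \ref{cayley} applies equally to $fI_M$.  Let
$(\Gamma_j)$ be a positive $M\times M$ solution.  For each unit vector
$u\in\C^M$, the triple $(u^*\Gamma_ju)$ is a positive scalar solution.
By Claims \ref{lift} and \ref{solve}, it equals $(\Gamma_j^{c(u)})$ for
a real diagonal matrix $c(u)$.

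By linear independence, $c_a(u)$ is obtained from
$u^*\Gamma_1u-\Gamma_1^0$ by a fixed linear combination of point
evaluations.  Apply the same combination to $\Gamma_1-\Gamma_1^0I_M$.
This gives a matrix $c_a$ with $u^*c_au=c_a(u)$ for all unit vectors
$u$.  So $c_a$ is Hermitian, and polarization gives
$\Gamma_j=\Gamma_j^c$ for a unique $c$.

It remains to decide when $\Gamma_j^c$ is positive, and to find its
rank.  Let $\Phi_j(x)$ be the $3mM\times M$ matrix formed by stacking
the blocks
\[
\ell v_aI_M,\qquad(\theta_{j,a}I_M+ic_a)v_a,\qquad v_aI_M.
\]
As in \eqref{Gc}, we have
$P(x)P(y)\Gamma_j^c(x,y)=\Phi_j(\bar y)^*X_j\Phi_j(x)$, where
\[
X_j=\big((I-\gamma_j^2)\otimes I_M\big)\oplus I_{mM}\oplus
\big(\Sigma\otimes I_M-c^2\big).
\]
The ranges of the $\Phi_j(x)$ span $\C^{3mM}$, because the polynomials
\eqref{indep} are independent.  So $\Gamma_j^c$ is positive if and only
if $X_j\geq0$, and then its rank is $\rank X_j$.  Since $c=0$ is always
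allowed, $f$ is in the Agler class.  Theorem \ref{main} follows.

\section{Encoding systems of equations}\label{encode}

By a \emph{system} we mean a list of equations
\begin{equation}\label{system}
\phi_e(t)^2=\psi_e(t),\qquad e=1,\dots,r,
\end{equation}
where $\phi_e,\psi_e$ are real affine functions of
$t=(t_1,\dots,t_k)$, and each $t_i$ occurs in some equation.  Linear
equations are included by taking $\phi_e=0$.  A system also makes sense
for Hermitian $M\times M$ matrices $t_i$, with constants read as
multiples of $I_M$.

Call $c$ \emph{admissible} if it satisfies the conditions of Theorem
\ref{main}.

\begin{claim}\label{gadget}
From a system one can construct an integer $\rho$ and a real positive
semi-definite matrix $\Sigma$ of order $m=\rho+6r$ with the following
properties.  The construction takes polynomial time for rational data.
\begin{enumerate}
\item Each admissible $c$ determines Hermitian matrices
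  $t_1,\dots,t_k$ and a positive semi-definite $6r\times6r$ array $S$
  of $M\times M$ blocks, such that
\[
\rank(\Sigma\otimes I_M-c^2)=\rho M+\rank S.
\]
Six block rows of $S$ belong to each equation $e$.  If every block in
these rows has rank at most $\tau$, then
$\rank(\phi_e(t)^2-\psi_e(t))\leq8\tau$.

\item Every Hermitian solution with all $\|t_i\|\leq1$ comes from an
  admissible $c$ with $S=0$.

\item Suppose $M=1$ and all real solutions lie in $[-1,1]^k$.  Then the
  admissible $c$ with $S=0$ form a space homeomorphic to $2^m$ disjoint
  copies of the solution set.

\item Call two indices of $S$ \emph{close} if their equations coincide
  or share an unknown.  Then $S_{ab}=0$ unless $a$ and $b$ are close,
  and $\rho$ is at most $k+2r$ plus the number of close pairs.
\end{enumerate}
\end{claim}

\begin{proof}
Let $R$ exceed by at least one the sum of the absolute values of the
coefficients of each $\phi_e$.  Put
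\[
\chi_e=\phi_e+R,\qquad\chi_e'=\psi_e+(2R+1)\phi_e+R^2+R,
\]
so that $\chi_e^2+\chi_e-\chi_e'=\phi_e^2-\psi_e$.  For each $e$ we
introduce a $2\times2$ array $Y^e$ of new unknowns and three linear
\emph{tests}:
\begin{equation}\label{tests}
Y^e_{22}=1,\qquad Y^e_{12}=-\chi_e(t),\qquad Y^e_{11}=\chi_e'(t).
\end{equation}
In terms of $y_i=t_i+2$, each test has the form
$Y^e_{\alpha\beta}+\sum_i\lambda_iy_i=\mu$.

We build a matrix $B$ with two columns for each test, and with its rows
divided into groups.  There is a group with one row $i$ for each
unknown $t_i$, and a group with two rows $(e,1),(e,2)$ for each
equation.  The two columns of a test are
\[
\be_{(e,\alpha)}+\sum_i\lambda_i\be_i\qquad\text{and}\qquad
\be_{(e,\beta)}+\sum_{i:\,\lambda_i\neq0}\be_i.
\]
We call these two columns \emph{partners}.  Two distinct columns are
\emph{neighbors} if both have a nonzero entry in some common group.

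For each pair of neighbors that are not partners, add a \emph{slack
row}, in a group of its own, with ones in those two columns and zeros
elsewhere.  Let $\rho$ be the final number of rows.  Note that the rows
of $B$ within any one group are linearly independent.

Let $J$ be the $\rho\times\rho$ matrix that is
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ on each
group of two rows and zero elsewhere.  Let $Z$ be the symmetric
$6r\times6r$ matrix with $Z_{ab}=\mu$ for the partners of a test,
$Z_{ab}=\Omega_1$ for other neighbors, and all remaining entries zero.
Define
\[
\Sigma=\Omega I+\begin{bmatrix}J&B\\B^T&Z\end{bmatrix}.
\]
The constants $\Omega_1$ and $\Omega$ are chosen below.  We always take
$\Omega$ large enough that $\Sigma$ is diagonally dominant, and hence
positive semi-definite.

Let $c$ be admissible.  Suppressing the factors $\otimes I_M$, write
\begin{equation}\label{blocks}
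\Sigma-c^2=\begin{bmatrix}\Delta&B\\B^T&Z'\end{bmatrix}\geq0.
\end{equation}
Here $\Delta$ is block diagonal with respect to the groups, and $Z'$
differs from $Z$ only on the diagonal.  By positivity, a null vector of
$\Delta$ supported in one group is annihilated by $B^T$, so it is zero.
Thus $\Delta>0$.  We take
\[
S=Z'-B^T\Delta^{-1}B.
\]
This gives the rank formula in (1), and (4) follows from the
construction.

Let $y_i$ and $Y^e$ be the diagonal blocks of $\Delta^{-1}$ on the
corresponding groups, and put $t_i=y_i-2$.  If $a,b$ are the partners
of a test, in the order listed above, then
\[
S_{ab}=\mu-Y^e_{\alpha\beta}-\sum_i\lambda_iy_i.
\]
So under the hypothesis of (1), each test in \eqref{tests} holds up to
an error of rank at most $\tau$.

The block of $\Delta$ on group $e$ has the form
$\left[\begin{smallmatrix}d&1\\1&d'\end{smallmatrix}\right]$.  With
$y=d^{-1}$, its inverse has entries
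\begin{equation}\label{inverse}
Y^e_{22}=(d'-y)^{-1},\qquad Y^e_{12}=-yY^e_{22},\qquad
Y^e_{11}=y+yY^e_{22}y.
\end{equation}
Consequently the four differences
\[
y-\chi_e,\qquad y^2-\chi_e^2,\qquad Y^e_{11}-y-y^2,\qquad
Y^e_{11}-\chi_e'
\]
have ranks at most $2\tau$, $4\tau$, $\tau$ and $\tau$ respectively.
So $\chi_e^2+\chi_e-\chi_e'$ has rank at most $8\tau$.  This proves
(1).

For (2), let $t$ be a solution with all $\|t_i\|\leq1$.  Then
$t_i+2\geq1$ and $\chi_e=\chi_e(t)\geq1$.  We prescribe the diagonal
blocks of \eqref{blocks}, beginning with $(t_i+2)^{-1}$ in row $i$.  On
group $e$ we take
\[
\begin{bmatrix}\chi_e^{-1}&1\\1&1+\chi_e\end{bmatrix}
=\begin{bmatrix}\chi_e+\chi_e^2&-\chi_e\\-\chi_e&1\end{bmatrix}^{-1}>0.
\]
All the tests now hold, so $S_{ab}=0$ for partners.

For any other pair of neighbors,
$S_{ab}=\Omega_1-H_{ab}-d_{ab}^{-1}$, where $d_{ab}$ is the diagonal
block in their slack row and $H_{ab}$ is a Hermitian matrix determined
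by the blocks already chosen.  The triangle inequality bounds
$\|H_{ab}\|$ in terms of the coefficients of the system alone.  Choose
$\Omega_1$ to exceed these bounds by one, and put
$d_{ab}=(\Omega_1-H_{ab})^{-1}$.  Finally, choose the diagonal of $Z'$
so that $S_{aa}=0$.

Now $\Delta>0$ and $S=0$, so the matrix in \eqref{blocks} is positive
semi-definite.  The norms of its diagonal blocks $d_1,\dots,d_m$ are
again bounded in terms of the coefficients alone.  Choose $\Omega$
strictly larger than these bounds, and put $c_a=(\Omega-d_a)^{1/2}$.
This proves (2).  Both constants can be taken to have polynomial bit
length.

For (3), suppose $S=0$.  By (1), $t$ is a solution.  The tests,
\eqref{inverse}, and the remaining equations $S_{ab}=0$ force the
diagonal entries of \eqref{blocks} to be the continuous functions
$d_a(t)$ just described.  Since $d_a(t)<\Omega$, the admissible $c$
with $S=0$ are given by $c_a=\pm(\Omega-d_a(t))^{1/2}$, with $2^m$
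distinct choices of sign.
\end{proof}

For this $\Sigma$, put $N=6m+3\rho$.  Theorem \ref{main} and Claim
\ref{gadget} give
\begin{equation}\label{sizeS}
s_M(f_\Sigma)=NM+3\min_c\rank S,
\end{equation}
where $c$ ranges over admissible matrices with $M\times M$ blocks.

When $\Sigma$ is rational, the coefficients of $f_\Sigma$ lie in
$\Q(i)$.  They can be computed in polynomial time by interpolation,
since they come from determinants in only three variables.

\section{Proof of Theorems \ref{universal} and \ref{hard}}

Real polynomial equations whose solutions lie in $[-1,1]^k$ can be
rewritten as a system \eqref{system}.  We build up the monomials one
product at a time.  For a product $tt'$ of two existing unknowns, add
three new unknowns and the equations
\[
\Big(\frac{t+t'}{2}\Big)^2=\alpha,\qquad
\Big(\frac{t-t'}{2}\Big)^2=\beta,\qquad\pi=\alpha-\beta.
\]
Then $\pi=tt'$, and the original equations become linear.  The new
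solution set is the graph of a polynomial map over the old one, and it
still lies in the unit cube.

To prove Theorem \ref{universal}, scale $V$ into the unit cube, rewrite
its equations as a system, and form $f_\Sigma$.  Since $V$ is nonempty,
\eqref{sizeS} and Claim \ref{gadget}(2) give $s(f_\Sigma)=N$.  The
decompositions of this size are those with $S=0$.  By Claim
\ref{gadget}(3) they form $2^m$ copies of $V$.

For Theorem \ref{hard}(1) we use the fact that it is
$\exists\R$-complete to decide whether a list of integer polynomials of
degree at most two has a common zero in the closed unit ball
(\cite{mS13}, Lemma 3.9).  Add an unknown $t_0$ and the equation
$t_0^2+\sum t_i^2=1$, and rewrite the result as a system.  All of its
solutions lie in the unit cube.  By \eqref{sizeS} and Claim
\ref{gadget}, it has a solution if and only if $s(f_\Sigma)\leq N$.  So
our problem is $\exists\R$-hard.

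It also belongs to $\exists\R$.  Indeed, we may assume that $N$ is at
most the bound in Theorem \ref{knese}, which is polynomial in the
length of the input.  The question is then whether there are vector
polynomials $pF_j$, with the degrees in that theorem and with at most
$N$ components in all, that satisfy the Agler identity.  For each of
the polynomially many ways to distribute the components, this is a list
of quadratic equations in their coefficients.

For Theorem \ref{hard}(2) we use the following form of the PCP theorem
(\cite{ALMSS98}; see \cite{uF98} for this version).  Consider Boolean
formulas with $L$ clauses of three literals each, in which every
variable occurs in five clauses.  For some $\eta>0$, it is NP-hard to
distinguish satisfiable formulas from those in which every assignment
violates at least $\eta L$ clauses.

Given such a formula, take an unknown for each variable and two more
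unknowns $u,u'$ for each clause.  Impose $t^2=t$ on every unknown.  For
each clause, require that its three literals, written as $t$ or $1-t$,
add up to $1+u+u'$.  Each equation shares an unknown with a bounded
number of others.  By Claim \ref{gadget}(4), $N=O(L)$, and each row of
$S$ has at most $b$ nonzero entries, where $b$ is an absolute constant.

If the formula is satisfiable, then $s(f_\Sigma)=N$.  In the other
case, every real $t$ violates at least $\eta L/5$ equations.  To see
this, replace all values outside $\{0,1\}$ by $0$.  For each violated
clause, either its linear equation or one of the equations $t^2=t$ for
its unknowns fails at the original $t$.  No equation is counted for
more than five clauses.

By Claim \ref{gadget}(1), every admissible $c$ therefore gives an $S$
with at least $\eta L/5$ nonzero rows.  Since $S\geq0$, these rows have
nonzero diagonal entries.  A greedy choice among them gives a
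nonsingular diagonal principal submatrix of order at least
$\eta L/(5b)$.  By \eqref{sizeS},
\[
s(f_\Sigma)\geq N+\frac{3\eta L}{5b}.
\]
Since $N=O(L)$, the two cases differ by a fixed ratio.  This proves
Theorem \ref{hard}.

\section{Theorem \ref{uncomp}: Realizing many copies}

A \emph{game} consists of a finite set of questions, a set of $\nu$
answers, a probability distribution on pairs of questions, and a list
of losing combinations $(q,a;q',a')$.  We list only combinations whose
question pair has positive probability.  A \emph{strategy} consists of
orthogonal projections $P_{q,a}$ on some $\C^M$ with
$\sum_aP_{q,a}=I$ for every $q$.  On questions $q,q'$ it answers $a,a'$
with probability $\tr(P_{q,a}P_{q',a'})/M$.

We need the synchronous form of $\mathrm{MIP}^*=\mathrm{RE}$.  It is
contained in Theorem 1.1 of \cite{BCV24}, which strengthens
\cite{JNVWY20}.

\begin{theorem}\label{mip}
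There is an algorithm that turns a Turing machine into a game with the
following properties.  If the machine halts, some strategy wins with
probability $1$.  If it does not halt, every strategy wins with
probability at most $1/2$.
\end{theorem}

Given the game, form a system with unknowns $t_{q,a}$ and equations
\[
t_{q,a}^2=t_{q,a},\qquad\sum_at_{q,a}=1,\qquad
(t_{q,a}+t_{q',a'})^2=t_{q,a}+t_{q',a'}.
\]
The last equation is imposed for each losing combination, and whenever
$q=q'$ and $a\neq a'$.  Projections $P,P'$ with $\tr(PP')=0$ have
$PP'=0$.  So a strategy that always wins is a solution of this system
by Hermitian contractions.

\begin{claim}\label{robust}
There is an $\eta>0$, computable from $\nu$, with the following
property.  If Hermitian $M\times M$ matrices satisfy each equation up
to an error of rank at most $8\eta M$, then some strategy wins with
probability greater than $1/2$.
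\end{claim}

\begin{proof}
Write $X\equiv X'$ if $\rank(X-X')\leq K\eta M$, where $K$ is a
constant computable from $\nu$ that may grow from one step to the next.
This relation is preserved by sums and products of boundedly many
terms.

Let $P_{q,a}$ be the spectral projection of $t_{q,a}$ for the
eigenvalue $1$.  Then $P_{q,a}\equiv t_{q,a}$, since the difference has
the same rank as $t_{q,a}^2-t_{q,a}$.  Hence $\sum_aP_{q,a}\equiv I$.
For each pair $P,P'$ appearing in the third type of equation, we also
have $X=PP'+P'P\equiv0$.  The identity $2PP'=X+PX-XP$ then gives
$PP'\equiv0$.

Let $P'_{q,a}$ be the projection onto the vectors in the range of
$P_{q,a}$ that are annihilated by $P_{q,a'}$ for all $a'\neq a$.  Then
$P'_{q,a}\equiv P_{q,a}$, and for fixed $q$ these projections are
mutually orthogonal.  Add the projection $I-\sum_aP'_{q,a}\equiv0$ to
one of them.

The result is a strategy in which $P'_{q,a}P'_{q',a'}\equiv0$ for every
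losing combination.  The trace of a contraction is at most its rank in
modulus.  So this strategy loses with probability at most
$\nu^2K\eta$, which is less than $1/2$ for small $\eta$.
\end{proof}

Now take at least $1/\eta$ copies of the system, in disjoint sets of
unknowns, and apply Claim \ref{gadget} to their union.  This gives a
rational matrix $\Sigma$ and an integer $N$, both computable from the
Turing machine.

If the machine halts, use a strategy that always wins in every copy.
By Claim \ref{gadget}(2) and \eqref{sizeS}, $s_M(f_\Sigma)=NM$ for some
$M$, and $s_\infty(f_\Sigma)=N$.

Suppose that it does not halt, and let $c$ be admissible for any $M$.
By Claim \ref{gadget}(4), $S$ is a direct sum with one summand for each
copy of the system.  Each summand has rank greater than $\eta M$.
Otherwise Claim \ref{gadget}(1) and Claim \ref{robust} would contradict
Theorem \ref{mip}.  Thus $\rank S\geq M$, and \eqref{sizeS} gives
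\[
s_M(f_\Sigma)\geq(N+3)M\qquad\text{for every }M.
\]
In particular, $s_\infty(f_\Sigma)\geq N+3$.

Either of the algorithms excluded in Theorem \ref{uncomp} would
distinguish these two cases, and so would solve the halting problem.
This proves the theorem.

\end{document}
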